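\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Triangle supersaturation in Nosal graphs:\\ All layers and the second-order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with $m$ edges, $t(G)$ triangles and spectral radius $\lambda$. The sharp lower bound on $t(G)$ at the spectral threshold of the split graph $K_k\vee bK_1$ was known for $k=2$ (Zhang and Zhai) and $k=3$ (Chen, Li and Tang). We prove the following results.
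\begin{itemize}
\item If $m=\binom{\lambda+1}{2}+\binom{\mu}{2}$ with $\mu\ge1$, then $t(G)\ge\binom{\lambda+1}{3}-\binom{\mu+1}{3}$, with equality exactly for complete bipartite graphs and the graphs $K_k\vee bK_1$. This settles the $k$-th layer for all $k$ and $m$, and improves the known general bounds on $t(G)$ whenever $\lambda>\sqrt m$.
\item When no graph $K_k\vee bK_1$ has $m$ edges, the split graph with a remainder vertex is extremal up to an additive constant. For odd $k\ge11$, this constant cannot be removed.
\item For fixed $q>0$, the least number of triangles forced by $\lambda\ge\sqrt m+q$ is $qm+O(m^{3/4})$. The second-order term is $(c_q+o(1))m^{3/4}$, with an explicit $c_q>0$, for every rational non-integer $q$, and it is $m^{2/3+o(1)}$ for almost every $q$.
\end{itemize}
The main tool is a strengthening of Stanley's inequality, obtained by packing induced copies of $P_4$.
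\end{abstract}

\section{Introduction}

All graphs are finite and simple, and isolated vertices are discarded unless stated otherwise. For a graph $G$ with $n$ vertices and $m$ edges, let $\lambda=\lambda(G)=\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of its adjacency matrix $A$, and let $t(G)$ be its number of triangles. Nosal \cite{Nosal} proved that $\lambda>\sqrt m$ forces a triangle, and graphs satisfying this condition are called \emph{Nosal graphs} \cite{LLZ}. The supersaturation problem asks how fast $t(G)$ grows with $\lambda$.

Bollob\'as and Nikiforov \cite{BN} showed that $t(G)\ge\frac13\lambda(\lambda^2-m)$. This bound has recently been improved twice. For $\lambda\ge\sqrt m$, Chen, Li and Tang \cite{CLT} proved
\begin{equation}\label{eq:CLT}
t(G)\ge\tfrac16\big(\lambda^3-(2m-\lambda^2)^{3/2}\big)\ge m\big(\lambda-\sqrt m\,\big),
\end{equation}
and Li, Liu and Ning \cite{LLN} proved
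\begin{equation}\label{eq:LLN}
t(G)\ge\tfrac13(\lambda+1)(\lambda^2-m).
\end{equation}
The paper \cite{CLT} also studies books. The optimal booksize constant $\frac13$ has since been obtained by Zhao, You, Zeng and Zhang \cite{ZYZZ}, and here we concentrate on triangles.

\subsection{All layers for counting triangles}

Exact results have so far come one threshold, or \emph{layer}, at a time. Ning and Zhai \cite{NZ} proved that every Nosal graph has at least $\lfloor\frac12(\sqrt m-1)\rfloor$ triangles. For large $m$, Zhang and Zhai \cite{ZZ} proved that $\lambda\ge\frac12(1+\sqrt{4m-3}\,)$ implies $t(G)\ge\frac{m-1}2$. Chen, Li and Tang \cite[Theorem 1.1]{CLT} proved that $\lambda\ge1+\sqrt{m-2}$ implies $t(G)\ge m-2$, and asked for the $k$-th layer. The last two thresholds are the cases $k=2,3$ of
\[
\Lambda_k(m):=\frac{k-1}{2}+\sqrt{m-\frac{k^2-1}{4}},
\]
which is the spectral radius of $K_k\vee bK_1$ when $m=\binom k2+kb$. Our first result gives every layer. The parameter $k$ may grow with $m$, and need not be an integer.

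\begin{theorem}\label{thm:layers}
Let $k>1$ be real, and let $G$ be a graph with $m\ge\frac12k(k+1)$ edges. If $\lambda(G)\ge\Lambda_k(m)$, then
\[
t(G)\ge\frac{k-1}{2}\,m-\frac{k^3-k}{12}.
\]
Equality holds if and only if $k$ is an integer and $G=K_k\vee bK_1$ for some $b\ge1$.
\end{theorem}

Recall Stanley's inequality $\binom{\lambda+1}2\le m$, which is tight only for complete graphs \cite{Stanley}. For an integer $k$ and $\binom k2\le m<\binom{k+1}2$, it shows that only $K_k$ reaches $\Lambda_k(m)$, so the restriction on $m$ loses nothing. We deduce Theorem \ref{thm:layers} from an inequality for all graphs, in which binomial coefficients are read as polynomials.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $m\ge1$ edges and spectral radius $\lambda$. Define the real number $\mu\ge1$ by $m=\binom{\lambda+1}{2}+\binom{\mu}{2}$. Then
\[
t(G)\ge\binom{\lambda+1}{3}-\binom{\mu+1}{3}.
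\]
Equality holds if and only if $G$ is complete bipartite or $G=K_k\vee bK_1$ for some $k,b\ge1$.
\end{theorem}

\begin{remark}
Put $d=\lambda-\mu$. Since $2(\lambda^2-m)=d(\lambda+\mu-1)$, Nosal graphs have $d>0$. For them, the bound of Theorem \ref{thm:main} exceeds the first bound in \eqref{eq:CLT} by $\frac16\big((\mu^2+d)^{3/2}-\mu^3-d\big)>0$. It exceeds \eqref{eq:LLN} by $\frac16d\mu(\mu-1)$, which is positive unless $G$ is complete.
\end{remark}

Behind Theorem \ref{thm:main} is the following strengthening of Stanley's inequality.

\begin{theorem}\label{thm:stanley}
Every graph with $m\ge1$ edges satisfies
\[
\lambda_1(\lambda_1+1)+\sum_{i:\,\lambda_i<-1}\lambda_i(\lambda_i+1)\le2m .
\]
In particular, $\lambda_1(\lambda_1+1)+\lambda_n(\lambda_n+1)\le 2m$.
\end{theorem}

\subsection{Split graphs with a remainder}

For an integer $k\ge2$, write $m=\binom k2+kb+r$ with $0\le r<k$. The split graph $S_{k,m}$ consists of $K_k\vee bK_1$ and one more vertex joined to $r$ vertices of $K_k$. Its spectral radius is a standard threshold in edge-spectral supersaturation; see \cite{LLLZ}. Theorem \ref{thm:layers} says that if $r=0$, then $\lambda(G)\ge\lambda(S_{k,m})$ implies $t(G)\ge t(S_{k,m})$. One would expect this for every $r$. It turns out to be true up to a constant, but false as stated.

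\begin{theorem}\label{thm:remainder}
Fix an integer $k\ge2$.
\begin{itemize}
\item[\rm(i)] There is a constant $C_k$ such that every graph $G$ with $m\ge\binom{k+1}2$ edges and $\lambda(G)\ge\lambda(S_{k,m})$ satisfies $t(G)\ge t(S_{k,m})-C_k$.
\item[\rm(ii)] If $k\ge11$ is odd, then for infinitely many $m$ there is an $m$-edge graph $G$ with $\lambda(G)>\lambda(S_{k,m})$ and $t(G)=t(S_{k,m})-1$.
\end{itemize}
\end{theorem}

\subsection{The second-order term}

Chen, Li and Tang \cite{CLT} also asked for an exact formula for the least number of triangles given $m$ and $\lambda$. Only finitely many spectral radii occur for each $m$, so we use the monotone version of this function. For $q>0$, let
\[
\Delta_q(m):=\min\big\{t(G): e(G)=m,\ \lambda(G)\ge\sqrt m+q\big\}-qm .
\]
Their edge-spectral Lov\'asz--Simonovits theorem \cite[Theorem 1.2]{CLT} says that $\Delta_q(m)>0$. For $q\le\frac12$, the results of \cite{ZZ} give a gain of order $\sqrt m$. We show that the true size of $\Delta_q(m)$ depends on the arithmetic of $q$.

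\begin{theorem}\label{thm:second}
Fix $q>0$ and let $\theta$ be its fractional part. As $m\to\infty$, we have $\Delta_q(m)=O(m^{3/4})$, and the following hold.
\begin{itemize}
\item[\rm(i)] If $q$ is rational with reduced denominator $\ell\ge2$, then
\[
\Delta_q(m)=\bigg(\sqrt{\frac{\theta(1-\theta)}{2\ell}}+o(1)\bigg)m^{3/4}.
\]
\item[\rm(ii)] If $q$ is badly approximable, then $\Delta_q(m)=\Theta(m^{2/3})$. If $q$ has irrationality exponent $2$, then $\Delta_q(m)=m^{2/3+o(1)}$.
\item[\rm(iii)] If $q$ is an integer, then $0<\liminf\Delta_q(m)/\sqrt m<\infty$.
\end{itemize}
\end{theorem}

Here $q$ is \emph{badly approximable} if $|q-e/a|\ge ca^{-2}$ for some $c>0$ and all fractions $e/a$. It has \emph{irrationality exponent $2$} if, for each $\tau>2$, the same holds with $a^{-\tau}$ in place of $a^{-2}$. The latter is true for almost every $q$, and for every algebraic irrational by Roth's theorem.

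\begin{remark}
The leading term $qm$ is continuous in $q$, so the jumps at the layers occur in the second-order term. Let $k$ be even and $m\equiv\binom k2\pmod k$. At the threshold $\Lambda_k(m)$, the minimum is $\frac{k-1}2m-O(1)$. Raising the threshold by only $O(m^{-1/2})$, to $\sqrt m+\frac{k-1}2$, raises the minimum by $(\frac14+o(1))m^{3/4}$.
\end{remark}

\paragraph{Proof overview.}
As in \cite{NZ,ZZ,CLT}, we count triangles by the third spectral moment. The proof of the third layer in \cite{CLT} uses a copy of $K_4$ to produce eigenvalues at most $-1$, but a large clique need not exist at higher layers. We work instead with $g(x)=x(x+1)$, which is negative only on $(-1,0)$. If a maximum packing of induced copies of $P_4$ has size $s$, then at most $4s$ eigenvalues lie in $(-1,0)$, and each contributes at least $-\frac14$ to $\sum g(\lambda_i)$. The same packing forces the positive non-principal eigenvalues to contribute at least $s\cdot g(\lambda_2(P_4))=s$. These two quantities cancel exactly.

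For Theorems \ref{thm:remainder} and \ref{thm:second}, we show that a nearly extremal graph has an adjacency matrix close to rank two. This forces $t(G)/m$ to be close to a fraction with a small denominator.

\paragraph{Organization.}
Section \ref{sec:layers} contains the proofs of Theorems \ref{thm:layers}--\ref{thm:stanley}. Section \ref{sec:structure} describes nearly extremal graphs, and Section \ref{sec:second} proves Theorems \ref{thm:remainder} and \ref{thm:second}. Section \ref{sec:end} lists what remains open.

\section{Supersaturation at every layer}\label{sec:layers}

We need two lemmas on induced copies of $P_4$. The first is due to Mohammadian and Trevisan \cite{MT}; see also Ghorbani \cite{Gh}. We include a short proof.

\begin{lemma}[\cite{MT}]\label{lem:cograph}
A graph with no induced $P_4$, possibly with isolated vertices, has no eigenvalue in $(-1,0)$.
\end{lemma}

\begin{proof}
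Fix $\alpha\in(0,1)$. We show by induction that $M=A+\alpha I$ is invertible and that $c:=\one^TM^{-1}\one>1$. For one vertex, $c=1/\alpha$. A larger graph with no induced $P_4$ is the disjoint union or the join of two smaller ones \cite{Sei}, with data $M_1,c_1$ and $M_2,c_2$. For the union, $M$ is invertible and $c=c_1+c_2$. For the join, $\det M=(1-c_1c_2)\det M_1\det M_2\ne0$. If $\xi_1,\xi_2$ are the sums of the entries of $M^{-1}\one$ over the two parts, then $\xi_1=c_1(1-\xi_2)$ and $\xi_2=c_2(1-\xi_1)$. Hence
\[
c=\xi_1+\xi_2=1+\frac{(c_1-1)(c_2-1)}{c_1c_2-1}>1.\qedhere
\]
\end{proof}

The second lemma is modelled on the super-additivity of square energies, due to Akbari, Kumar, Mohar and Pragada \cite{AKMP} and to Zhang \cite{Zhang}. The difference is that we leave out the largest eigenvalue. Throughout this section, $g(x)=x(x+1)$.

\begin{lemma}\label{lem:packing}
If $G$ contains $s$ vertex-disjoint induced copies of $P_4$, then
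\[
\sum_{i\ge2,\ \lambda_i>0}g(\lambda_i)\ge s .
\]
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n$ be orthonormal eigenvectors for $\lambda_1,\dots,\lambda_n$. The second eigenvalue of $P_4$ is $\varphi=\frac12(\sqrt5-1)$, and $g(\varphi)=1$. For the $j$-th copy of $P_4$, extend its top two eigenvectors by zeros. Their span contains a unit vector $z_j\perp v_1$, and $z_j^TAz_j\ge\varphi$. The vectors $z_1,\dots,z_s$ have disjoint supports, so they are orthonormal.

The function $f(x)=g(\max\{x,0\})$ is nonnegative, nondecreasing and convex. By Jensen's inequality,
\[
1\le f(z_j^TAz_j)=f\Big(\sum_{i\ge2}\langle z_j,v_i\rangle^2\lambda_i\Big)\le\sum_{i\ge2}\langle z_j,v_i\rangle^2f(\lambda_i).
\]
Now sum over $j$ and use $\sum_j\langle z_j,v_i\rangle^2\le1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:stanley}}]
Take a maximum family of vertex-disjoint induced copies of $P_4$, say of size $s$. Deleting their $4s$ vertices leaves a graph with no eigenvalue in $(-1,0)$, by Lemma \ref{lem:cograph}. By Cauchy interlacing, deleting one vertex changes the number of eigenvalues in an interval by at most one. So $G$ has at most $4s$ eigenvalues in $(-1,0)$. Since $g\ge-\frac14$, Lemma \ref{lem:packing} gives
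\begin{equation}\label{eq:key}
\sum_{i\ge2,\ \lambda_i\ge-1}g(\lambda_i)\ge s-\frac{4s}{4}=0 .
\end{equation}
As $\sum_{i=1}^ng(\lambda_i)=\operatorname{tr}(A^2+A)=2m$, this is the first assertion. The second follows because $\lambda_n\le-1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
By the definition of $\mu$,
\begin{equation}\label{eq:mu}
\sum_{i\ge2}g(\lambda_i)=2m-g(\lambda)=\mu(\mu-1).
\end{equation}
Theorem \ref{thm:stanley} gives $g(\lambda_n)\le g(-\mu)$, and hence $\lambda_n\ge-\mu$. We have $6t(G)=\sum_i(\lambda_i^3-\lambda_i)$ and $x^3-x=(x+\mu)g(x)-(\mu+1)g(x)$. Together with \eqref{eq:mu}, these give
\begin{align*}
&6t(G)-(\lambda^3-\lambda)+(\mu^3-\mu)=\sum_{i\ge2}(\lambda_i+\mu)g(\lambda_i)\\
&\qquad=\sum_{\lambda_i<-1}(\lambda_i+\mu)g(\lambda_i)
+\sum_{i\ge2,\ \lambda_i\ge-1}\lambda_i^2(\lambda_i+1)
+\mu\sum_{i\ge2,\ \lambda_i\ge-1}g(\lambda_i).
\end{align*}
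The first two sums have nonnegative terms, and the third is nonnegative by \eqref{eq:key}. This proves the inequality.

Suppose that equality holds. Then $\lambda_i\in\{0,-1,-\mu\}$ for all $i\ge2$, and by \eqref{eq:mu} at most one eigenvalue is less than $-1$. A graph with exactly one positive eigenvalue and no isolated vertices is complete multipartite \cite{Smith}. The graph $K_{1,2,2}$ has the eigenvalues $-2$ and $1-\sqrt5$, so by interlacing it is not an induced subgraph of $G$. Thus $G$ has two parts, or at most one part with more than one vertex, as claimed.

Conversely, the nonzero eigenvalues of $K_k\vee bK_1$ are $-1$, with multiplicity $k-1$, and the two roots of $x^2-(k-1)x-kb$. The negative root is at most $-1$, so it equals $-\mu$ by \eqref{eq:mu}. Hence all three sums vanish, and $\lambda-\mu=k-1$. For complete bipartite graphs, $\mu=\lambda=\sqrt m$ and $t(G)=0$.
\end{proof}

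\begin{proof}[{\bf Proof of Theorem \ref{thm:layers}}]
Put $\Lambda=\Lambda_k(m)$ and $\mu_0=\Lambda-(k-1)$. The condition on $m$ gives $\mu_0\ge1$, and $\Lambda\mu_0=m-\binom k2$. A direct expansion shows that
\[
\binom{\Lambda+1}2+\binom{\mu_0}2=m,\qquad
\binom{\Lambda+1}3-\binom{\mu_0+1}3=\frac{k-1}2\,m-\frac{k^3-k}{12}.
\]
If $\lambda\ge\Lambda$, then $1\le\mu\le\mu_0$. Since $x^3-x$ is strictly increasing on $[1,\infty)$, the bound follows from Theorem \ref{thm:main}. Equality holds precisely when $G$ is extremal in Theorem \ref{thm:main} and $\lambda-\mu=k-1$. By the last paragraph of the previous proof, this means that $G=K_k\vee bK_1$.
\end{proof}

\section{The structure of nearly extremal graphs}\label{sec:structure}

In this section we fix $q>0$ and consider a sequence of graphs $G$ with $m\to\infty$ and
\begin{equation}\label{eq:near}
\lambda\ge\sqrt m+q-O(m^{-1/2}),\qquad t:=t(G)\le qm+O(m^{3/4}).
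\end{equation}
Implied constants may depend on the sequence. We write $\theta$ for the fractional part of $q$, and
\[
p:=\lambda-\sqrt m,\qquad \nu:=-\lambda_n,\qquad R:=\sum_{i=2}^{n-1}\lambda_i^2 .
\]
The quantity $R$ was used for counting triangles by Zhang and Zhai \cite{ZZ} and by Cai and Zhang \cite{CZ}.

\begin{lemma}\label{lem:moment}
Under \eqref{eq:near}, we have $p\to q$, $\nu=(1+o(1))\sqrt m$, $2p\le R=O(m^{1/4})$ and
\[
t=pm+\Big(\frac{p^2}2+\frac R4+o(R)\Big)\sqrt m .
\]
In particular, $t/m\to q$.
\end{lemma}

\begin{proof}
By \eqref{eq:CLT} and \eqref{eq:near}, $p\to q$ and $0\le t-pm=O(m^{3/4})$. Put $M=\nu^2+R=m-2p\sqrt m-p^2$. Taylor expansion gives
\begin{equation}\label{eq:taylor}
\lambda^3-M^{3/2}=6pm+3p^2\sqrt m+O(1).
\end{equation}
Since $\lambda_i^3\ge-\nu\lambda_i^2$ and $\nu\le\sqrt M-R/(2\sqrt M)$, we have
\[
6t\ge\lambda^3-\nu M\ge\lambda^3-M^{3/2}+\tfrac12R\sqrt M .
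\]
Hence $R=O(m^{1/4})$, and so $\nu=(1+o(1))\sqrt m$. Theorem \ref{thm:stanley} gives $R\ge\lambda-\nu\ge\lambda-\sqrt M\ge2p$. Finally, $6t=\lambda^3-\nu^3+O(R^{3/2})$ and $M^{3/2}-\nu^3=(\frac32+o(1))R\sqrt m$. The formula for $t$ now follows from \eqref{eq:taylor}.
\end{proof}

Let $f_w$ be the row of $A$ indexed by $w$. A \emph{twin class} is a maximal set of vertices with equal rows. Each twin class is independent, and every row is constant on it. Let $\sigma_j$ be the $j$-th elementary symmetric function of $\lambda_1^2,\dots,\lambda_n^2$. Every triple of indices meets $\{2,\dots,n-1\}$, so
\begin{equation}\label{eq:sigma}
\sigma_3\le R\sigma_2 .
\end{equation}
The first part of the next lemma is the volume sampling argument of Deshpande, Rademacher, Vempala and Wang \cite{DRVW}.

\begin{lemma}\label{lem:plane}
There is a plane $\Pi$ spanned by two rows of $A$ such that $\sum_w\dist(f_w,\Pi)^2\le3R$. The set $X=\{w:f_w\notin\Pi\}$ has at most $9R$ vertices, and $V(G)\setminus X$ is a union of at most three twin classes.
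\end{lemma}

\begin{proof}
The Gram determinants $\Gamma$ of sets of rows are the principal minors of $A^2$. Therefore $\sum_{u<v}\Gamma(f_u,f_v)=\sigma_2>0$ and
\[
\sum_{u<v}\Gamma(f_u,f_v)\sum_w\dist\big(f_w,\operatorname{span}(f_u,f_v)\big)^2=3\sum_{u<v<w}\Gamma(f_u,f_v,f_w)=3\sigma_3 .
\]
By \eqref{eq:sigma}, some linearly independent pair $f_u,f_v$ spans a suitable plane $\Pi$.

Let $w\in X$, and choose three coordinates on which $f_u,f_v,f_w$ are linearly independent. Let $z$ be the cross product of $f_u$ and $f_v$ on these coordinates, extended by zeros. Then $z\perp\Pi$, $\|z\|^2\le3$, and $\langle z,f_w\rangle$ is a nonzero integer. So $\dist(f_w,\Pi)^2\ge\frac13$, which gives $|X|\le9R$. Finally, a vector in $\Pi$ is determined by two suitable coordinates, so $\Pi$ contains at most three nonzero $0$--$1$ vectors.
\end{proof}

\begin{lemma}\label{lem:structure}
Under \eqref{eq:near}, one of the following holds after passing to a subsequence.
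\begin{itemize}
\item[\rm(a)] $q$ is an integer and $R\ge q^2+3q-o(1)$.
\item[\rm(b)] There are integers $a\ge1$ and $e$ with $a=O(R)$ and $t=\frac ea\,m+O(R^2)$. If moreover $a\to\infty$, then $R\ge\big(2\theta(1-\theta)-o(1)\big)a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V_1,V_2,V_3$ be the classes from Lemma \ref{lem:plane}, with sizes $n_1\ge n_2\ge n_3\ge0$. We may assume that either $n_2/R\to\infty$ or $n_2=O(R)$.

\smallskip\noindent\textbf{Case 1: $n_2/R\to\infty$.}
The rows $h_1,h_2$ of $V_1,V_2$ form a basis of $\Pi$. If there were no edges between $V_1$ and $V_2$, every vector of $\Pi$ would vanish on $V_1$. The row of a neighbor of $V_1$ would then have squared distance at least $n_1>3R$ from $\Pi$, which is impossible. So $V_1$ and $V_2$ are completely joined. A third nonzero $0$--$1$ vector in $\Pi$ can only be $h_1+h_2$. A vertex with this row would be adjacent to both classes, and so its own entry in $h_1+h_2$ would be $2$. Thus $V_3=\emptyset$, and $m=n_1n_2+O(Rn_1)=(1+o(1))n_1n_2$.

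Let $X_0\subseteq X$ consist of the vertices adjacent to both classes, and put $j=|X_0|$. Then $jn_1n_2\le t$, so $j=O(1)$. Let $W_1\supseteq V_1$ consist of the vertices adjacent to $V_2$ but not to $V_1$, and define $W_2$ symmetrically. Every vector of $\Pi$ is constant on $W_i$. If $w\in W_i$ has $d$ neighbors in $W_i$, then $d\le|X|\le n_i$ and $f_w$ vanishes on $V_i$. Hence
\[
\dist(f_w,\Pi)^2\ge\min_\alpha\big(n_i\alpha^2+d(1-\alpha)^2\big)=\frac{n_id}{n_i+d}\ge\frac d2 .
\]
It follows that $e(W_1)+e(W_2)\le3R$. A triangle that does not meet both $V_1$ and $V_2$ either lies in $X$, or has an edge of $G[X]$ that lies in $W_1$, lies in $W_2$ or meets $X_0$. There are $O(R)$ such edges. Therefore
\[
t=jn_1n_2+O(Rn_1+R^3)=(j+o(1))m ,
\]
and so $q=j$ is an integer.

For $u,u'\in V_1$, $v,v'\in V_2$ and $w,w'\in X_0$, the minor of $A$ with rows $u,v,w$ and columns $u',v',w'$ equals $\pm(2-A_{ww'})$. By the Cauchy--Binet formula, $\sigma_3$ is the sum of the squares of all $3\times3$ minors. Thus $\sigma_3\ge(n_1n_2)^2\big(4j+j(j-1)\big)$. Since $\sigma_2=(1+o(1))m^2$, inequality \eqref{eq:sigma} gives (a).

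\smallskip\noindent\textbf{Case 2: $n_2=O(R)$.}
Now $n':=n-n_1=O(R)$. Let $U$ be the neighborhood of $V_1$, and put $Z=V(G)\setminus(V_1\cup U)$, $a=|U|$ and $e=e(U)$. Then
\[
m=an_1+O(R^2),\qquad t=en_1+t(G-V_1).
\]
Since $t=O(m)$ and $R^2=O(\sqrt m\,)$, we get $e=O(a)=O(R)$.

Let $x,y$ be unit eigenvectors for $\lambda,-\nu$, and put $E=A-\lambda xx^T+\nu yy^T$. Its Frobenius norm satisfies $\|E\|_F^2=R$. A vertex $z\in Z$ has degree at most $n'$, so $\lambda|x_z|$ and $\nu|y_z|$ are at most $\sqrt{n'}$. Hence $E_{zz'}=1-o(1)$ for every edge $zz'$ in $Z$, which gives $e(Z)=O(R)$. Every triangle of $G-V_1$ has an edge in $U$ or in $Z$, so $t(G-V_1)=O(R^2)$. This proves $t=\frac ea\,m+O(R^2)$, and in particular $e/a\to q$.

Suppose that $a\to\infty$. Let $B$ be the adjacency matrix of $G[U]$, let $d_u$ be the degrees in $G[U]$, and put $D=\sum_ud_u^2$. Let $P=I-\frac1a\one\one^T$ act on $\mathbb R^U$. In the eigenvalue equations at the vertices of $U$, the class $V_1$ contributes a constant vector, and the other vertices contribute a vector of norm at most $n'$. So $\lambda\|Px_U\|\le n'$ and $\nu\|Py_U\|\le n'$. As $n'^2=O(\sqrt m\,)$, it follows that
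\begin{equation}\label{eq:PBP}
\sqrt R\ge\|PE_{UU}P\|_F\ge\|PBP\|_F-O(1),\qquad
\|PBP\|_F^2=2e-\frac{2D}a+\frac{4e^2}{a^2}.
\end{equation}
The vertices with $d_u\le a^{2/3}$ contribute $o(a^2)$ to $D$. There are $O(a^{1/3})$ other vertices, so their degrees sum to at most $e+O(a^{2/3})=(q+o(1))a$. Each degree is at most $a$, so convexity gives $D\le(\lfloor q\rfloor+\theta^2+o(1))a^2$. Thus $\|PBP\|_F^2\ge(2\theta(1-\theta)-o(1))a$, and \eqref{eq:PBP} yields (b).
\end{proof}

\section{Remainders and the second-order term}\label{sec:second}

Our constructions are joins $H\vee bK_1$. Let $H$ have $a$ vertices (isolated ones allowed), $e$ edges and adjacency matrix $B$, and let $D$ be the sum of the squares of its degrees. The spectral radius $\lambda$ of $H\vee bK_1$ exceeds that of $H$, and the eigenvalue equations give $\lambda=b\,\one^T(\lambda I-B)^{-1}\one$. Hence
\begin{equation}\label{eq:walk}
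\lambda^2=b\sum_{i\ge0}\frac{\one^TB^i\one}{\lambda^i}=ab\Big(1+\frac{2e}{a\lambda}+\frac{D}{a\lambda^2}+\cdots\Big),
\end{equation}
where all terms are nonnegative.

\subsection{Proof of Theorem \ref{thm:remainder}}

Write $m=\binom k2+kb+r$ with $0\le r<k$, and put $\rho=r(k-r)/k$. Counting gives
\begin{equation}\label{eq:tS}
t(S_{k,m})=\binom k3+b\binom k2+\binom r2=\frac{k-1}2\,m-\frac{k^3-k}{12}-\frac{r(k-r)}2 .
\end{equation}
Let $\lambda_S=\lambda(S_{k,m})$, and let $h\in\{0,1\}^k$ indicate the neighbors of the remainder vertex. Eliminating the vertices outside $K_k$ from the eigenvalue equations shows that $\lambda_S(\lambda_S+1)$ is the largest eigenvalue of $(\lambda_S+b)\one\one^T+hh^T$. By first-order perturbation, this eigenvalue is $k(\lambda_S+b)+r^2/k+O(1/b)$. Therefore
\begin{equation}\label{eq:lS}
\lambda_S^2-(k-1)\lambda_S=m-\binom k2-\rho+o(1).
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm:remainder}}]
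(i) Put $q=\frac{k-1}2$. If the statement fails, there is a sequence of graphs with $m\to\infty$, $\lambda\ge\lambda_S$ and $t-qm\to-\infty$. By \eqref{eq:lS},
\[
p=\lambda-\sqrt m\ge q-\frac{q^2+q+\rho+o(1)}{2\sqrt m},
\]
so \eqref{eq:near} holds. Since $t\le qm$ and $\rho\le k/4$, Lemma \ref{lem:moment} gives $R\le2q+2\rho+o(1)\le3q+\frac12+o(1)$. This excludes alternative (a) of Lemma \ref{lem:structure}. In alternative (b), $a$ is bounded and $e/a\to q$, so eventually $e/a=q$. Then $t=qm+O(1)$, a contradiction.

(ii) Put $s=\frac{k-1}2$. Let $H$ consist of $K_k$ and one more vertex with $s$ neighbors in it. Then $a=k+1$, $e=\binom k2+s=sa$, and the average degree is $k-1$. The variance of the degrees is
\[
\frac Da-(k-1)^2=\frac{s^2+s}{k+1}=\frac s2 .
\]
By the Chinese remainder theorem, there are infinitely many $m$ with $m\equiv0\pmod{k+1}$ and $r=s-1$. For these, let $G=H\vee\frac{m-e}aK_1$. Then
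\[
t(G)=\binom k3+\binom s2+s(m-e)=\frac{k-1}2\,m-\frac{k^3-k}{12}-\frac{s(k-s)}2 .
\]
Since $s(k-s)=\frac{k^2-1}4$ and $r(k-r)=\frac{k^2-9}4$, equation \eqref{eq:tS} gives $t(G)=t(S_{k,m})-1$. Multiplying \eqref{eq:walk} by $1-(k-1)/\lambda$ gives, for $\lambda=\lambda(G)$,
\[
\lambda^2-(k-1)\lambda=m-e+\frac s2+o(1)=m-\binom k2-\frac{k-1}4+o(1).
\]
For $k>9$ we have $\frac{k-1}4<\frac{k^2-9}{4k}=\rho$. So \eqref{eq:lS} shows that $\lambda(G)>\lambda_S$ for large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:second}}

All upper bounds come from one construction, in which $H$ is a quasi-star in the sense of Ahlswede and Katona \cite{AK}.

\begin{lemma}\label{lem:construct}
For each $q>0$ there is a constant $C$ with the following property. Let $a,e$ be integers with $C\le a\le\sqrt m$ and $\delta:=e/a-q\in(0,1]$. Let $\vartheta$ be the fractional part of $e/a$, and let $r$ be the remainder of $m-e$ modulo $a$. If
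\begin{equation}\label{eq:cond}
2\delta\sqrt m\ge\vartheta(1-\vartheta)a+r+C,
\end{equation}
then $\Delta_q(m)\le\delta m+Ca$.
\end{lemma}

\begin{proof}
Here the implied constants depend only on $q$. Let the edges of $H$ be the first $e$ pairs from $\{1,\dots,a\}$ in lexicographic order, and put $j=\lfloor e/a\rfloor$. The first $j$ vertices have degree $a-1$, and the next has degree at least $\vartheta a$. Hence
\begin{equation}\label{eq:qstar}
e-D/a\le\vartheta(1-\vartheta)a+2j .
\end{equation}
Every edge of $H$ meets the first $j+2$ vertices, so $t(H)=O(a)$. Write $m=e+ab+r$, and let $G$ be the disjoint union of $H\vee bK_1$ and $r$ independent edges. Then $t(G)=eb+t(H)\le(q+\delta)m+O(a)$.

Put $\lambda_0=\sqrt m+q$, and suppose that $\lambda(G)<\lambda_0$. Since $e$, $r$ and $D/a$ are all $O(\sqrt m\,)$, equation \eqref{eq:walk} gives
\[
\lambda_0^2>(m-e-r)\Big(1+\frac{2(q+\delta)}{\lambda_0}+\frac D{a\lambda_0^2}\Big)=m+2(q+\delta)\sqrt m-e-r+\frac Da+O(1).
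\]
With \eqref{eq:qstar}, this contradicts \eqref{eq:cond} once $C$ is large enough.
\end{proof}

We also use van der Corput's estimate \cite[Theorem 5.13]{Tit}. If $f$ is smooth and $\kappa\le|f^{(4)}|\le c\kappa$ on an interval of length $L\ge1$, then the sum over the integers $x$ in that interval satisfies
\begin{equation}\label{eq:vdC}
\sum_x\exp(2\pi if(x))=O_c\big(L\kappa^{1/14}+L^{3/4}\kappa^{-1/14}\big).
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm:second}}]
\textbf{Step 1. Upper bounds.} For large $a$, condition \eqref{eq:cond} holds whenever $\delta\sqrt m\ge a$. Taking $a=\lfloor m^{1/4}\rfloor$ and $e=\lceil qa\rceil+1$ gives $\Delta_q(m)=O(m^{3/4})$ for every $q$.

For (i), fix a small $\varepsilon>0$ and put
\[
a_*=\Big(\frac{2\sqrt m}{\ell\,\theta(1-\theta)}\Big)^{1/2},\qquad \eta=\tfrac12\varepsilon\,\theta(1-\theta).
\]
The integers $a$ for which $e:=qa+1/\ell$ is an integer form a residue class $a_0$ modulo $\ell$. Consider those in $[(1-2\varepsilon)a_*,(1-\varepsilon)a_*]$. For a fixed integer $h\ne0$, apply \eqref{eq:vdC} to $f(x)=hm/(\ell x+a_0)$. Here $L\asymp a_*$ and $\kappa\asymp m/a_*^5\asymp1/a_*$, so the sum is $o(a_*)$. By Weyl's criterion, the numbers $m/a$ become equidistributed modulo $1$. For large $m$, we can therefore choose $a$ so that the fractional part of $m/a-q$ lies in $[\eta,2\eta]$.

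For this choice, $\delta=1/(\ell a)<\eta$ and $r\le2\eta a$, and $\vartheta\to\theta$. The right side of \eqref{eq:cond} is at most $(1+\varepsilon+o(1))\theta(1-\theta)a$. The left side is $\theta(1-\theta)a_*^2/a\ge(1-\varepsilon)^{-2}\theta(1-\theta)a$. So Lemma \ref{lem:construct} applies, and
\[
\Delta_q(m)\le\frac{(1+o(1))m}{(1-2\varepsilon)\ell a_*}=\frac{1+o(1)}{1-2\varepsilon}\sqrt{\frac{\theta(1-\theta)}{2\ell}}\;m^{3/4}.
\]
Now let $\varepsilon\to0$.

For (ii), we use the continued fraction convergents $e_i/a_i$ that exceed $q$. They satisfy $\delta\le a_i^{-2}$. If $q$ is badly approximable, then $\delta\ge ca_i^{-2}$ and $a_{i+1}=O(a_i)$. The largest $a_i\le c^{1/3}m^{1/6}$ satisfies $\delta\sqrt m\ge a_i$, and it gives $\Delta_q(m)=O(m^{2/3})$. If $q$ has irrationality exponent $2$, then $\delta=a_i^{-2-o(1)}$ and $a_{i+1}=a_i^{1+o(1)}$. The largest $a_i\le m^{1/6-\varepsilon}$ then gives $\Delta_q(m)\le m^{2/3+2\varepsilon+o(1)}$, for each small $\varepsilon>0$.

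For (iii), fix an integer $K\ge C+1$. For each large $a$, take $e=qa+1$ and $m=e+K^2a^2$. Then $\delta=\vartheta=1/a$ and $r=0$, so \eqref{eq:cond} holds. Hence $\Delta_q(m)=O(\sqrt m\,)$ for these $m$.

\smallskip\noindent\textbf{Step 2. Lower bounds.} Take graphs attaining the minimum in the definition of $\Delta_q(m)$. By Step 1, they satisfy \eqref{eq:near}. Since $p\ge q$, Lemma \ref{lem:moment} gives
\begin{equation}\label{eq:DR}
\Delta_q(m)\ge\big(\tfrac14-o(1)\big)R\sqrt m .
\end{equation}
As $R\ge2q$, this completes the proof of (iii).

Now suppose that $q$ is not an integer. It suffices to prove the lower bounds along a subsequence of any given subsequence, so we may assume alternative (b) of Lemma \ref{lem:structure}. Put $\delta=e/a-q$. Since $R^2=o(R\sqrt m\,)$, inequality \eqref{eq:DR} shows that
\[
\delta m=\Delta_q(m)+O(R^2)=(1+o(1))\Delta_q(m).
\]
Thus $\delta>0$ and $\delta\to0$, which forces $a\to\infty$. Combining \eqref{eq:DR} with the last assertion of (b), we obtain
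\begin{equation}\label{eq:delta}
\delta\ge\Big(\frac{\theta(1-\theta)}2-o(1)\Big)\frac a{\sqrt m}.
\end{equation}
In case (i), $\delta>0$ implies $\delta\ge1/(\ell a)$. Multiplying this by \eqref{eq:delta} gives $\delta^2\ge\big(\frac{\theta(1-\theta)}{2\ell}-o(1)\big)m^{-1/2}$, which is the required bound. In case (ii), $\delta\ge ca^{-\tau}$, where $\tau=2$ or $\tau>2$ is arbitrary, respectively. Multiplying this by the $\tau$-th power of \eqref{eq:delta} gives $\delta=\Omega(m^{-\tau/(2\tau+2)})$. The exponent is $-\frac13$ at $\tau=2$, so both lower bounds in (ii) follow.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem \ref{thm:main} gives the exact minimum number of triangles at every pair $(m,\lambda)$ realized by a graph $K_k\vee bK_1$. We have not determined the minimum at all other pairs, and Theorem \ref{thm:second} shows that any general formula must reflect the rational approximations to $\lambda-\sqrt m$. Two questions seem more accessible.

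\paragraph{Integer surplus.}
For an integer $q$, we know that $\Delta_q(m)$ lies between $\Omega(\sqrt m\,)$ and $O(m^{3/4})$, and that the lower order is attained infinitely often. Our construction needs an integer close to $m$ with a divisor of a prescribed size.

\begin{problem}
For a positive integer $q$, is $\Delta_q(m)=m^{1/2+o(1)}$?
\end{problem}

\paragraph{The additive constant.}
The counterexample in Theorem \ref{thm:remainder}(ii) needs $k$ to be odd and at least $11$.

\begin{problem}
For which $k$ does $\lambda(G)\ge\lambda(S_{k,m})$ imply $t(G)\ge t(S_{k,m})$ for all sufficiently large $m$?
\end{problem}

\end{document}
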